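\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\curv}{\mathit{curv}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Nested Spirals and Gromov's $\sqrt3$-Approximation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gromov showed that a strictly short map from a compact Riemannian $X^m$ to a Riemannian $Y^M$, $M\gg m^2$, lies within distance $\delta$ of a smooth isometric immersion of curvature $<\sqrt3/\delta$, for all small $\delta$. We derive this from one explicit formula and the contraction principle. The same argument gives his universal curvature bound, with constant $11$, in the whole range of dimensions in which he states it.
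\end{abstract}

\tableofcontents

\section{Perturbation and Approximation}

Let $f:X\to Y$ be a smooth map between Riemannian manifolds $(X^m,g)$ and $(Y^M,h)$. Throughout, $X$ is compact and $Y$ has no boundary. The map is \emph{strictly short} if $g-f^*h$ is positive definite. It is \emph{free} if the bundle map
$$T_f:f^*TY\to T^*X\oplus S^2T^*X,\qquad v\mapsto\big(\langle v,df\rangle,\langle v,\nabla df\rangle\big),$$
is onto. For a 1-form $\omega$ put $(D\omega)_{ij}=\nabla_i\omega_j+\nabla_j\omega_i$. Then the first variation of $f^*h$ along a field $v$ is $D\langle v,df\rangle-2\langle v,\nabla df\rangle$.

The \emph{curvature} of an isometric immersion is the largest $Y$-curvature of the images of geodesics,
$$\curv(f)=\sup_{|\tau|=1}|\nabla df(\tau,\tau)|.$$
Given $n>m$, we write
$$L=\frac{m(m+1)}2+m(n-m).$$

\head{1.A. Definition of Clifford Maps.} Radii $r_1,\dots,r_N>0$ with $\sum r_j^2=1$ define an isometric immersion into the unit sphere,
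$$\Cl:\R^N\to\CC^N,\qquad \Cl(t)=\big(r_je^{it_j/r_j}\big)_{j=1}^N.$$
A \emph{Clifford map of $\R^n$ with $N$ circles} is a composition $\Cl\circ\ell$, where $\ell=(\ell_j):\R^n\to\R^N$ is linear and injective. It induces the metric $|\ell|^2$, and its curvature $K$ is given by
$$K^2=\max_{|\ell(x)|=1}\sum_j\ell_j(x)^4/r_j^2.$$

\head{1.B. Gromov's Theorem.} The main result of [Gr 2023], Corollary 2.C there, concerns a manifold $X$ which immerses in $\R^n$.\footnote{Here $n>m$. This is automatic for closed $X$, and it is needed in [Gr 2023], as it is here, to apply the Nash--Kuiper theorem.} It says that for $M>L+2n$ every strictly short map $X\to Y$ is $\delta$-close to a smooth isometric immersion $f_\delta$ with
\begin{equation}\label{gromov}
\curv(f_\delta)\le\frac1\delta\left(\sqrt{\frac{3n}{n+2}}+\Delta(n,\lfloor M/2\rfloor)\right)+o\Big(\frac1\delta\Big).
\end{equation}
The term $\Delta(n,N)$ is bounded by a universal constant and vanishes for $N\ge8(n^2+n)$. We prove this in 2.C, for all $M\ge L+2m+2$ and with $\Delta\le10$. By [P 2023], no number below $\sqrt3$ can serve as the constant in all dimensions.

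\head{1.C.} \emph{Remarks on the Proof.} (a) The plan is Gromov's, from [Gr 2022] and [Gr 2023]: map $X$ almost isometrically to $\R^n$, wind $\R^n$ around a small Clifford torus chosen by means of a spherical design, and correct the metric. His correction uses the generalized Nash implicit function theorem of [Gr 1986]. It needs a flat torus which is free on all its $m$-dimensional submanifolds. This is produced by successive generic bendings inside a split covering of the Clifford torus, and the verification of freedom is left to the reader. His universal bound comes from estimates of Dvoretzky type.

None of this is needed below. We give up exact flatness and add explicit nested spirals of amplitude $\eps$. Two telescoping sums show that they create freedom of size $\eps$ at the price of a metric error $\eps^4$, and a contraction removes this error. The substantial results that we quote are the Schauder estimates and the \emph{Nash--Kuiper theorem} [N 1954], [Ku 1955]: a compact Riemannian $m$-manifold which immerses in $\R^n$, $n>m$, has an isometric $C^1$-immersion in $\R^n$.

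(b) The contraction is G\"unther's [G\"u 1989], adapted here to a curved target. See [P 2026] for an exposition and [W-Z 2013] for an earlier use with a small parameter. Spirals go back to [N 1954] and tangential corrections to [Ku 1955]. Pairing a normal displacement of size $\eps$ with a tangential one of size $\eps^2$ is the von K\'arm\'an ansatz, familiar in convex integration; see [L-P 2017] and [I-L 2026].

\head{1.D. Perturbation Lemma.} {\sf For every $A$ there is $\eps_0=\eps_0(A,m,M)>0$ with the following property. Let $X$ be closed, let $0<\eps<\eps_0$, and let $f:X\to Y$ be a smooth map such that

$\bullet_{bound}$ the injectivity radii of $X$, and of $Y$ along $f(X)$, are at least $1$, while $df$ and the curvature tensors of $X$ and of the unit neighbourhood of $f(X)$ have $C^{10}$-norms at most $A$;

$\bullet_{free}$ $T_f$ has a smooth right inverse $R$ with $\|R\|_{C^3}\le A/\eps$;

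$\bullet_{error}$ the form $\gamma=f^*h-g$ satisfies $\|\gamma\|_{C^3}\le A\eps^4$.

\noindent Then $f_v=\exp_fv$ is isometric for some smooth field $v$ with $\|v\|_{C^2}\le\eps^2$.}

\smallskip
\emph{Proof.} Let $\|\cdot\|$ be the $C^{2,1/2}$-norm and let $\triangle=\operatorname{tr}\nabla^2$. Constants $C$ depend only on $A,m,M$. Define $Q$ by
$$f_v^*h=f^*h+D\langle v,df\rangle-2\langle v,\nabla df\rangle+Q(v).$$
Thus $Q$ is a smooth function of $(x,v,\nabla v)$ which vanishes to second order at $(v,\nabla v)=0$.

The vector $\partial_if_v$ is the sum of $(d\exp_{f(x)})_v\nabla_iv$ and a term not involving $\nabla v$. So the derivative of $Q_{ij}$ with respect to $\nabla v$, in a direction $(w_1,\dots,w_m)$, is
$$\langle P_i,w_j\rangle+\langle P_j,w_i\rangle,\qquad\text{where }P_i=(d\exp_{f(x)})_v^*\,\partial_if_v-\partial_if.$$
Note that $P$ vanishes at $(v,\nabla v)=0$. Up to terms of order at most two in $v$, we get
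$$\triangle Q_{ij}=\langle P_i,\nabla_j\triangle v\rangle+\langle P_j,\nabla_i\triangle v\rangle.$$
Hence, with $a_i=\langle P_i,\triangle v\rangle$,
$$(\triangle-1)Q(v)=Da(v)+b(v),$$
where $a$ and $b$ are smooth functions of $(x,v,\nabla v,\nabla^2v)$ vanishing to second order at the zero jet.

The operator $G=(\triangle-1)^{-1}$ on tensors does not increase the sup-norm, by the maximum principle. The Schauder estimates on balls of fixed radius then bound its norm $C^{0,1/2}\to C^{2,1/2}$ by $C$. Put
$$\alpha(v)=Ga(v),\qquad\beta(v)=G\big(b(v)+(D\triangle-\triangle D)\alpha(v)\big).$$
The commutator here is a first order operator with curvature coefficients. Therefore, for $\|v\|,\|v'\|\le1/2$,
\begin{gather*}
Q(v)=D\alpha(v)+\beta(v),\\
\|\alpha(v)-\alpha(v')\|+\|\beta(v)-\beta(v')\|\le C(\|v\|+\|v'\|)\,\|v-v'\|.
\end{gather*}
The identity is checked by applying $\triangle-1$ when $v$ is smooth, and it extends to $v\in C^{2,1/2}$ by approximation.

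It follows that $f_v^*h=g$ as soon as
\begin{equation}\label{fix}
v=R\Big(-\alpha(v),\ \tfrac12\big(\beta(v)+\gamma\big)\Big).
\end{equation}
On the ball $\|v\|\le\eps^2$ the right-hand side has norm at most $C\eps^3$ and Lipschitz constant at most $C\eps$. So \eqref{fix} has a solution in this ball for small $\eps$.

To see that it is smooth, suppose $v\in C^{j,1/2}$, $j\ge2$. Then $\alpha(v),\beta(v)\in C^{j,1/2}$, and applying $\triangle$ to \eqref{fix} gives
$$\triangle v-R\big(-a(v),\tfrac12b(v)\big)\in C^{j-1,1/2}.$$
The linearization of the left-hand side is elliptic, since its leading coefficients are within $C\eps$ of those of $\triangle$. The Schauder estimates for difference quotients give $v\in C^{j+1,1/2}$. QED.

\medskip
Below, $q[S]$ denotes the pairing of a quadratic form $q$ with a tensor $S\in S^2\R^n$.

\head{1.E. Nested Spirals Lemma.} {\sf Let $k\ge0$ and $N+k\ge L$. For a dense set of linear maps $\ell:\R^n\to\R^N$ there are a map $u:\R^n\to\R^{k+1}$ and a 1-form $\omega$ on $\R^n$, both bounded with all derivatives, a constant quadratic form $q\ge0$, and a number $c>0$, such that
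\begin{gather}
|du|^2=q+D\omega,\label{flat}\\
\sum_j\big(\ell_j^2[S]\big)^2+\big|\nabla^2u[S]\big|^2\ge c|S|^2\quad\text{whenever }\operatorname{rank}S\le m.\label{span}
\end{gather}}

\emph{Proof.} The unit tensors of rank at most $m$ form a compact semialgebraic set $\Sigma$. Each of them lies in the symmetric square of an $m$-plane, so $\dim\Sigma\le L-1$. For a fixed $S\in\Sigma$, the $(N+k)$-tuples of linear forms whose squares all annihilate $S$ have codimension at least $N+k>\dim\Sigma$. Hence a generic tuple $(\ell_1,\dots,\ell_N,\mu_1,\dots,\mu_k)$ satisfies
\begin{equation}\label{generic}
\sum_j\big(\ell_j^2[S]\big)^2+\sum_a\big(\mu_a^2[S]\big)^2\ge2c>0\quad\text{on }\Sigma.
\end{equation}

Take a large $\lambda$ and define
$$\theta_0=0,\qquad\theta_a=\lambda^a\mu_a+\sin\theta_{a-1},\qquad u=(\cos\theta_1,\dots,\cos\theta_k,\sin\theta_k).$$
Write $c_a+is_a=e^{i\theta_a}$. Since $\nabla^2e^{i\theta}=(i\nabla^2\theta-d\theta^2)e^{i\theta}$ and $\nabla^2\theta_a=\nabla^2s_{a-1}$, we have
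\begin{align*}
dc_a^2+ds_a^2-ds_{a-1}^2&=\lambda^{2a}\mu_a^2+D(\lambda^as_{a-1}\mu_a),\\
\big(\nabla^2c_a[S]\big)^2+\big(\nabla^2s_a[S]\big)^2-\big(\nabla^2s_{a-1}[S]\big)^2&=\big(d\theta_a^2[S]\big)^2.
\end{align*}
Sum over $a=1,\dots,k$. The first line gives \eqref{flat}, with $q=\sum\lambda^{2a}\mu_a^2$ and $\omega=\sum\lambda^as_{a-1}\mu_a$. The second gives $|\nabla^2u[S]|^2=\sum(d\theta_a^2[S])^2$. By induction on $a$, we have $\lambda^{-a}d\theta_a=\mu_a+O(1/\lambda)$ uniformly on $\R^n$. So \eqref{span} follows from \eqref{generic} for large $\lambda$. QED.

\medskip
We shall use twice that, by general position, a Euclidean bundle of rank at least $s+m$ over $X^m$ has $s$ orthonormal sections.

\head{1.F. Approximation Lemma.} {\sf Let $X^m$, possibly with boundary, immerse in $\R^n$, $n>m$. Let $M\ge L+2m+2$, let $f_0:X\to Y^M$ be strictly short, and let $\Cl\circ\ell$ be a Clifford map of $\R^n$ with $N$ circles and curvature $K$. Assume that

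$\bullet_{\perp}$ for every $\eta>0$ the bundle $f_0^*TY$ has $2N$ orthonormal sections such that the projection of $df_0$ to their span has norm at most $\eta$.

\noindent Then, for every $K'>K$ and all sufficiently small $\delta$, there is a $C^\infty$ isometric immersion $f_\delta:X\to Y$ with
$$\operatorname{dist}(f_\delta,f_0)\le\delta\quad\text{and}\quad\curv(f_\delta)\le K'/\delta.$$}

\emph{Proof.} Assume for now that $X$ is closed. Put $k=M-N-2m-1$. Then $N+k\ge L$, and $k\ge0$ because $N\le M/2$ and $M\ge4m+2$. As $K$ is continuous in $\ell$, we may move $\ell$ slightly so that 1.E applies. Fix the resulting $u,\omega,q$, and let $\eps>0$ be small.

\smallskip
\emph{Step 1: data independent of $\delta$.} Use $\bullet_\perp$ with $\eta=\eps^4$ to split $f_0^*TY=V\oplus\CC^N$ orthogonally, and let $J$ be the $V$-component of $df_0$. Apply the Nash--Kuiper theorem to the metric $g-f_0^*h$ on $X$ and the Euclidean metric $|\ell|^2+\eps^2q$ on $\R^n$. After smoothing we obtain $\phi:X\to\R^n$ with
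$$\big|\phi^*(|\ell|^2+\eps^2q)-(g-f_0^*h)\big|\le\eps^4.$$
In particular, on unit vectors $|d\phi|$ lies between two positive constants independent of $\eps$. The bundle map
$$\Gamma=(J,\ell\circ d\phi):TX\to V\oplus\R^N$$
satisfies
\begin{equation}\label{Gamma}
|\Gamma|^2=g-\eps^2\phi^*q+O(\eps^4).
\end{equation}
So $\Gamma$ is injective, and the orthogonal complement of its image has rank $M-N-m=(k+1)+m$. Choose a fibrewise isometric embedding $\nu$ of the trivial bundle $\R^{k+1}$ in this complement.

\smallskip
\emph{Step 2: change of scale.} Replace $g,h,\phi$ by $\delta^{-2}g,\delta^{-2}h,\delta^{-1}\phi$, renormalize the orthonormal frames, and keep the notation. The pointwise norms of $df_0,J,d\phi,\Gamma,\nu$ and of the frame of $\CC^N$ do not change, while the norms of their $j$-th covariant derivatives are multiplied by $\delta^j$. The curvature tensors of $X$, and of $Y$ near $f_0(X)$, tend to zero with all derivatives as $\delta\to0$. The injectivity radii tend to infinity.

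From now on, $O(\eps^s)$ denotes a tensor whose $C^j$-norm, for each $j$, is at most $C_j\eps^s$ when $\delta<\delta(\eps,j)$, \emph{with $C_j$ independent of $\eps$ and $\delta$}. Thus \eqref{Gamma} holds in this sense, and up to $O(\eps^4)$ all the tensors just listed may be differentiated as if they were parallel.

\smallskip
\emph{Step 3: the formula.} Let $U=u\circ\phi$ and let $\xi$ be the vector field $g$-dual to $\phi^*\omega$. Both are $O(1)$. Define
\begin{equation}\label{formula}
\begin{gathered}
(z',z'')=\eps\,\nu U-\eps^2\,\Gamma\xi\ \in V\oplus\R^N,\qquad t=\ell\circ\phi+z'',\\
f=\exp_{f_0}w,\qquad w=\big(z',\Cl(t)\big)\in V\oplus\CC^N.
\end{gathered}
\end{equation}
Then $w=O(1)$ and $|w|\le1+C\eps$.

Identify $f^*TY$ with $f_0^*TY$ by parallel transport along the geodesics $\exp_{f_0}sw$, $0\le s\le1$. As the curvature of $Y$ tends to zero with $\delta$, the two connections differ by $O(\eps^4)$, and the Jacobi equation gives $df=df_0+\nabla w+O(\eps^4)$. In terms of the fibrewise isometric embedding
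$$I=\mathrm{id}\oplus d\Cl_t:V\oplus\R^N\to V\oplus\CC^N,$$
this reads
\begin{equation}\label{df}
df=I\big(\Gamma+\eps\,\nu\,dU-\eps^2\,\Gamma\nabla\xi\big)+O(\eps^4).
\end{equation}
In particular $df=O(1)$, which gives $\bullet_{bound}$. The images of $\nu$ and $\Gamma$ are orthogonal, so \eqref{df}, \eqref{Gamma} and \eqref{flat} yield
$$f^*h=|\Gamma|^2+\eps^2\phi^*\big(|du|^2-D\omega\big)+O(\eps^4)=g+O(\eps^4).$$
This is $\bullet_{error}$.

\smallskip
\emph{Step 4: freedom.} Let $\rho_j$ be the unit vector $e^{it_j/r_j}$ in the $j$-th factor of $\CC^N$. These vectors are orthonormal and normal to the image of $I$. Differentiate \eqref{df}, using $dt_j=\phi^*\ell_j+O(\eps)$:
\begin{equation}\label{ddf}
\nabla df=I\big(\eps\,\nu\,\phi^*\nabla^2u\big)-\sum_j\big(\phi^*\ell_j^2/r_j+O(\eps)\big)\rho_j+O(\eps^2).
\end{equation}
Define $W:TX\oplus\R^{k+1}\oplus\R^N\to f^*TY$ by
$$W(\tau,\sigma,y)=I\big(\Gamma\tau+\eps^{-1}\nu\sigma\big)-\sum_jr_jy_j\rho_j,$$
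so that $W=O(1/\eps)$. By \eqref{df} and \eqref{ddf}, the composition $T=T_fW$ is
$$T(\tau,\sigma,y)=\Big(g(\tau,\cdot)+\langle\sigma,dU\rangle,\ \ \phi^*\big(\langle\sigma,\nabla^2u\rangle+\textstyle\sum_jy_j\ell_j^2\big)\Big)+O(\eps).$$
Consider the main term. The adjoint of its second component sends $S_0\in S^2TX$ to $(\nabla^2u[S],(\ell_j^2[S])_j)$, where $S=\phi_*S_0$ has rank at most $m$ and norm comparable to $|S_0|$. By \eqref{span}, this adjoint is uniformly bounded below. The first component can then be prescribed by the choice of $\tau$. So $T$ is uniformly surjective for small $\eps$, and $(TT^*)^{-1}=O(1)$. Hence
$$R=WT^*(TT^*)^{-1}=O(1/\eps)$$
is a right inverse of $T_f$. This is $\bullet_{free}$.

\smallskip
\emph{Step 5: conclusion.} The hypotheses of 1.D hold with $A$ independent of $\eps$, once $\delta<\delta(\eps)$. For small $\eps$ we get a smooth isometric immersion $f_v$ with $\|v\|_{C^2}\le\eps^2$. Unit vectors $\tau$ satisfy $|\ell(d\phi\,\tau)|\le1+C\eps$ by \eqref{Gamma}. So \eqref{ddf} and the formula for $K$ give $|\nabla df(\tau,\tau)|\le K+C\eps$, and passing to $f_v$ adds at most $C\eps^2$. In the original scale,
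$$\operatorname{dist}(f_v,f_0)\le(1+C\eps)\delta,\qquad\curv(f_v)\le(K+C\eps)/\delta.$$
Fix $\eps$ with $(1+C\eps)(K+C\eps)\le K'$ and rename $(1+C\eps)\delta$ as $\delta$.

\smallskip
If $X$ has a boundary, extend $g$ to a closed manifold containing $X$, and extend $f_0$ and the data of Step 1 to a thin neighbourhood of $X$. Before choosing $\delta$, fix a cutoff function $\chi$ supported in this neighbourhood and equal to $1$ near $X$. Solve \eqref{fix} with $\chi R$ in place of $R$, among fields vanishing outside $\operatorname{supp}\chi$. For such fields $Q(v),a(v),b(v)$ extend by zero. The proof of 1.D is unchanged and gives $f_v^*h=g$ on $X$. QED.

\head{1.G. Global Approximation Corollary.} {\sf If $2N\le M-2m$, then 1.F holds without the assumption $\bullet_\perp$.}

\smallskip
\emph{Proof.} Non-injective linear maps $\R^m\to\R^M$ have codimension $M-m+1>m$. So $df_0$ is $\eta$-close to an injective bundle map $TX\to f_0^*TY$. The orthogonal complement of its image has rank $M-m\ge2N+m$, and any $2N$ orthonormal sections of this complement satisfy $\bullet_\perp$. QED.

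\smallskip
\emph{Remark.} If $N\ge L$, the generic $\ell_j$ alone give \eqref{span}. One can then take $u,\omega,q$ to be zero, and \eqref{formula} becomes $f=\exp_{f_0}(\Cl\circ\ell\circ\phi)$. The spirals are there for the low dimensions: a circle spends two coordinates on each square in \eqref{generic}, and a nested spiral spends only one.

\section{Clifford Maps with Small Curvatures}

It remains to choose the forms $\ell_j$ and the radii $r_j$. The following construction is known.\footnote{The functionals in the proof come from the mutually unbiased bases of [W-F 1989]. For their fourth moments see [K\"o 1995] and [K-R 2005]. For the passage from sums of fourth powers to weighted designs see [L-V 1993]. The use of designs for bounding curvature is from [Gr 2022].}

\head{2.A. Design Lemma.} {\sf For every $n\ge1$ there is a Clifford map of $\R^n$ with at most $3n(n+1)$ circles and curvature $\sqrt{3n/(n+2)}$.}

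\smallskip
\emph{Proof.} Let $p=1$ if $n\le2$. Otherwise let $p$ be an odd prime with $n/2\le p\le n$, which exists by Bertrand's postulate. On $\CC^p\supset\R^n$ consider the $p^2+p$ functionals $\psi$ given by
$$z_s\quad\text{and}\quad p^{-1/2}\sum_{s}e^{2\pi i(as^2+bs)/p}z_s,\qquad s,a,b\in\mathbb Z/p.$$
An unordered pair of residues is determined by its sum and its sum of squares. So expanding $|\psi|^4$ and summing over $a,b$ gives $2|z|^4-\sum|z_s|^4$, and the sum of $|\psi|^4$ over all the functionals is $2|z|^4$. Also
$$\sum_{\zeta^3=1}(\operatorname{Re}\zeta\psi)^4=\tfrac98|\psi|^4.$$
Restrict the forms $\operatorname{Re}\zeta\psi$ to $\R^n$, discard those which vanish, and rescale. We obtain at most $3n(n+1)$ nonzero linear forms $\kappa_j$ with
$$\sum_j\kappa_j(x)^4=\frac3{n+2}|x|^4.$$
Taking the Laplacian once and twice gives
$$\sum_j|\kappa_j|^2\kappa_j(x)^2=|x|^2,\qquad\sum_j|\kappa_j|^4=n.$$
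Put $\ell_j=|\kappa_j|\kappa_j$ and $r_j=|\kappa_j|^2/\sqrt n$. Then $\sum r_j^2=1$, $|\ell(x)|=|x|$, and $\sum\ell_j(x)^4/r_j^2=\frac{3n}{n+2}|x|^4$. QED.

\head{2.B. Few Circles Corollary.} {\sf If $m<n\le2m$, there is a Clifford map of $\R^n$ with $2N\le L+2$ and curvature at most $\sqrt{120}$.}

\smallskip
\emph{Proof.} If $n\le120$, take $N=n$, $\ell=\mathrm{id}$ and equal radii, so that $K=\sqrt n$. For $m\ge2$ we have $L\ge(2m-1)+2(n-m)=2n-1$, and for $m=1$ we have $L=n=2$. In both cases $2N\le L+2$.

If $n>120$, put $d=\lceil n/40\rceil$, so that $d\le n/30$ and $d+1\le n/24$. Take the product of $40$ copies of the map 2.A for $\R^d$, divide all radii by $\sqrt{40}$, and restrict to $\R^n\subset\R^{40d}$. Then $K^2\le40\cdot3$ and
$$2N\le240\,d(d+1)\le\frac{n^2}3\le\frac{n^2-(n-m)^2}2\le L.$$
QED.

\head{2.C. Approximation Theorem.} {\sf Let $X^m$ be a compact Riemannian manifold, possibly with boundary, which immerses in $\R^n$, $n>m$. Let $f_0$ be a smooth strictly short map from $X$ to a Riemannian manifold $Y^M$, where
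$$M\ge\frac{m(m+1)}2+m(n-m)+2m+2.$$
Then there are $C^\infty$ isometric immersions $f_\delta:X\to Y$ with $\operatorname{dist}(f_\delta,f_0)\le\delta$ and
$$\curv(f_\delta)\le\frac K\delta+o\Big(\frac1\delta\Big),\qquad\delta\to0,$$
where $K=\sqrt{120}<11$. If $M\ge6n(n+1)+2m$, one can take $K=\sqrt{3n/(n+2)}$.}

\smallskip
\emph{Proof.} For the first claim we may assume $n\le2m$, since $X$ immerses in $\R^{2m}$ by Whitney's theorem and lowering $n$ weakens the condition on $M$. Apply 1.G to the map 2.B. For the second claim apply 1.G to the map 2.A. In both cases let $K'$ decrease to $K$ slowly enough as $\delta\to0$. QED.

\medskip
This contains 1.B. Indeed, $L+2n\ge L+2m+2$, the inequality $\lfloor M/2\rfloor\ge8(n^2+n)$ implies $M\ge6n(n+1)+2m$, and $\sqrt{120}<\sqrt{3n/(n+2)}+10$. So \eqref{gromov} holds with $\Delta(n,N)=0$ for $N\ge8(n^2+n)$ and $\Delta(n,N)=10$ otherwise.

\head{2.D. Examples.} Let $\delta$ be small. If $X$ immerses in $\R^{m+1}$, then
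$$\curv(f_\delta)<11/\delta\quad\text{for }M\ge\tfrac{m(m+1)}2+3m+2.$$
For every compact $X^m$, the choice $n=2m$ gives
$$\curv(f_\delta)<\sqrt3/\delta\quad\text{for }M\ge24m^2+14m.$$

\section{Perspective and Problems}

One may ask for \eqref{gromov} with the least $\Delta$ that Clifford maps allow. Let $K(n,N)$ be the infimum of the curvatures of Clifford maps of $\R^n$ with $N$ circles, and let $M\ge L+2m+2$. Lemma 1.F gives the constant $K(n,\lfloor M/2\rfloor)$ whenever $f_0$ has $2\lfloor M/2\rfloor$ independent normal fields, for instance when $f_0$ is constant. Such fields are also a hypothesis of the approximation lemma [Gr 2023, 1.G], on which Gromov's proof rests. For an arbitrary $f_0$, our Corollary 1.G gives $K(n,\lfloor M/2\rfloor-m)$.

\head{3.A. Question.} {\sf Is the constant $K(n,\lfloor M/2\rfloor)$ valid for all strictly short maps?}

\medskip
We have not considered dimensions below $L+2m+2$. Some of these are treated by separate statements in the first section of [Gr 2023], with constants depending on $m$. Conjecture 3.A of that paper predicts controlled approximation down to $M=\frac{m(m+1)}2+1$. Free maps require $M\ge\frac{m(m+1)}2+m$, so the lowest dimensions in this conjecture are out of reach of 1.D.

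\section{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

[Gr 1986] M. Gromov, {\sl Partial Differential Relations}, Springer, 1986.

[Gr 2022] M. Gromov, {\sl Curvature, Kolmogorov diameter, Hilbert rational designs and overtwisted immersions}, arXiv:2210.13256.

[Gr 2023] M. Gromov, {\sl Isometric immersions with controlled curvatures}, J. Assoc. Math. Res. 1 (2023); arXiv:2212.06122.

[G\"u 1989] M. G\"unther, {\sl On the perturbation problem associated to isometric embeddings of Riemannian manifolds}, Ann. Global Anal. Geom. 7 (1989), 69--77.

[I-L 2026] D. Inauen, M. Lewicka, {\sl Flexibility for the Monge--Amp\`ere system implies flexibility for isometric immersions into Riemannian manifolds}, arXiv:2611.24712.

[K-R 2005] A. Klappenecker, M. R\"otteler, {\sl Mutually unbiased bases are complex projective 2-designs}, arXiv:quant-ph/0502031.

[K\"o 1995] H. K\"onig, {\sl Isometric imbeddings of Euclidean spaces into finite dimensional $l_p$-spaces}, Banach Center Publ. 34 (1995), 79--87.

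[Ku 1955] N. Kuiper, {\sl On $C^1$-isometric imbeddings I, II}, Indag. Math. 17 (1955), 545--556, 683--689.

[L-P 2017] M. Lewicka, M. R. Pakzad, {\sl Convex integration for the Monge--Amp\`ere equation in two dimensions}, Anal. PDE 10 (2017), 695--727.

[L-V 1993] Yu. Lyubich, L. Vaserstein, {\sl Isometric embeddings between classical Banach spaces, cubature formulas, and spherical designs}, Geom. Dedicata 47 (1993), 327--362.

[N 1954] J. Nash, {\sl $C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

[P 2023] A. Petrunin, {\sl Gromov's tori are optimal}, arXiv:2304.00886.

[P 2026] A. Petrunin, {\sl Nash's theorem via G\"unther's trick}, arXiv:2606.13564.

[W-Z 2013] X. Wang, K. Zhu, {\sl Isometric embeddings via heat kernel}, arXiv:1305.5613.

[W-F 1989] W. Wootters, B. Fields, {\sl Optimal state-determination by mutually unbiased measurements}, Ann. Physics 191 (1989), 363--381.

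\end{document}
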